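\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\inv}{^{-1}}
\newcommand{\p}{\varphi}
\newcommand{\omst}{\omega+\ast}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\KG}[1]{\mathsf K_{\pv G}(#1)}
\newcommand{\Mn}{\mathsf M_n(L)}
\newcommand{\Fc}{\mathcal F_n}
\newcommand{\States}{\mathrm{States}_n(L)}
\newcommand{\GH}{\mathrel{\mathscr H}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of the Lower Bound for Complexity]{A Short Proof of the Henckell--Rhodes--Steinberg Lower Bound for Group Complexity}
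\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lower bound for group complexity was obtained in K.~Henckell, J.~Rhodes and B.~Steinberg, \textit{An effective lower bound for group complexity of finite semigroups and automata}, Transactions of the American Mathematical Society \textbf{364} (2012), 1815--1857, by means of the Presentation Lemma, two theorems of Stiffler and relatively free profinite monoids. We derive the bound directly from the definition of complexity, for any $\mathscr R$-class of any finite monoid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Krohn and Rhodes showed that every finite semigroup can be built from groups and aperiodic semigroups by wreath products and division~\cite{PDT}, and they proposed counting the groups that are needed~\cite{KRannals}. A finite semigroup $S$ has \emph{complexity} at most $n$ if
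\begin{equation}\label{complexity}
S\prec A_n\wr\bigl(G_n\wr\bigl(A_{n-1}\wr\cdots\wr(G_1\wr A_0)\cdots\bigr)\bigr)
\end{equation}
for some finite groups $G_i$ and finite aperiodic semigroups $A_i$. Other bracketings give the same notion~\cite{Eilenberg,qtheor}. One decomposition is enough to prove an upper bound, whereas a lower bound has to rule out infinitely many.

The Type I--Type II lower bound of Rhodes and Tilson~\cite{RT} is known not to be tight~\cite[Section 4.14]{qtheor}. Henckell, Rhodes and Steinberg improved on it by introducing flows~\cite[Theorem 5.18]{HRS}. Their theorem is the starting point of the work of Margolis, Rhodes and Schilling on the decidability of complexity~\cite{MRS1,MRS2}. The only proof of it that we know is the original one. That proof quotes Rhodes's Presentation Lemma~\cite{AHNR,aperiodic,qtheor} and converts it into a statement about flows by way of derived transformation semigroups; see~\cite{MR} for a later account of this step. It treats loopable elements using Stiffler's results $\pv{ER}=\pv R\ast\pv G$ and $\pv G\ast\pv R\subseteq\pv R\ast\pv G$~\cite{Stiffler}. These ingredients are then combined through a calculus of closure operators, compactness arguments and relatively free profinite monoids.

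Our purpose is to give a proof that needs none of these tools. We read \eqref{complexity} as a tower of automata and make two elementary observations about it. First, if we delete the top aperiodic layer and the top group layer, then a counting argument produces a flow on what remains (Proposition~\ref{flowexists}). Second, restricting to the Type II elements of a Type I submonoid makes the lowest group layer aperiodic (Lemma~\ref{onestep}). The theorem follows quickly from these two facts, and its proof quotes no result of complexity theory. The hypothesis in~\cite{HRS} that the monoid be group mapping turns out to be unnecessary.

The definition of the bound, and the plan of assigning values to the elements of the flow monoid, are taken from~\cite{HRS}. Proposition~\ref{flowexists} is a form of the necessity half of the Presentation Lemma, and the passage to a minimal lift of an $\mathscr R$-class is a standard device in that subject. Lemma~\ref{onestep} combines two classical ideas: monoids in $\pv{ER}$ act by partial injections on strong components, and partial injections extend to permutations; compare~\cite{Stiffler,RT,Redux}. Our contribution is to carry out both steps by hand on the states of a single decomposition, which makes the intervening theory superfluous.

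Section~\ref{s:flows} introduces flows and towers. Sections~\ref{s:present} and~\ref{s:monoid} establish the two observations, and Section~\ref{s:bound} deduces the theorem. There we also explain why the bound is computable. This is a separate matter from its validity, and it rests, as in~\cite{HRS}, on decidability theorems of Ash and Henckell. We end with an example. Undefined terms are as in~\cite{qtheor}.

\section{Flows and Towers}\label{s:flows}
Fix a finite monoid $M$, a finite generating set $X$ and an $\mathscr R$-class $R$ of $M$. All semigroups are finite, apart from the free monoid $X^*$ and its submonoids. Maps are written on the right, and $s^\omega$ is the idempotent positive power of $s$. For $m\in M$ and $w\in X^*$, we write $mw$ for the product of $m$ with the image of $w$.

\subsection{The set-partition lattice}
A \emph{set-partition} is an equivalence relation $\ell$ on a subset $\supp\ell$ of $R$. Viewed as subsets of $R\times R$, the set-partitions form a lattice $L$ under inclusion, with intersection as meet. It is denoted $\mathsf{SP}(M,X)$ in~\cite{HRS}. We write $[r]$ and $[r,s]$ for the set-partitions whose only block is $\{r\}$ and $\{r,s\}$, respectively. Those of the form $[r]$ are called \emph{points}. Let $B(L)$ be the monoid of binary relations on $L$ under composition.

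\begin{Def}[Free flow]
For $x\in X$, the relation $\ov x\in B(L)$ consists of the pairs $(\ell,\ell')$ such that, for all $r,s\in\supp\ell$ with $rx,sx\in R$,
\[rx,sx\in\supp\ell'\qquad\text{and}\qquad (r,s)\in\ell\iff(rx,sx)\in\ell'.\]
\end{Def}

\begin{Def}[Back-flow, loop and forward-flow]
For $f\in B(L)$ and $\ell\in L$, put
\begin{align*}
\overleftarrow f&=\{(\ell_1,\ell_1)\mid \ell_1\in\dom f\},\\
f^{\omst}&=\{(\ell_1,\ell_2)\in f^\omega\mid(\ell_2,\ell_2)\in f\},\\
\ell\overrightarrow f&=\bigcap\{\ell_2\mid(\ell_1,\ell_2)\in f\text{ for some }\ell_1\supseteq\ell\}.
\end{align*}
The empty intersection is $R\times R$.
\end{Def}

In~\cite{HRS} these operations are applied to closure operators on $L^2$, each of which is identified with its relation of stable pairs. Under that identification the formulas above are the definitions given there.

\subsection{Towers of automata}
An \emph{automaton} is a finite non-empty set with a right action of $X^*$ by total maps. A \emph{morphism} of automata is a map commuting with the actions. For instance, $M$ is an automaton.

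\begin{Def}[Complete flow]
A \emph{flow} on an automaton $Q$ is a map $F\colon Q\to L$ with $(qF,(qx)F)\in\ov x$ for all $q\in Q$ and $x\in X$. It is \emph{complete} if each point is contained in some $qF$.
\end{Def}

A word $w$ is \emph{aperiodic on} $Q$ if, for every $q\in Q$, the sequence $q,qw,qw^2,\ldots$ is eventually constant. A morphism $\pi\colon P\to Q$ is called
\begin{itemize}
\item \emph{aperiodic} if $p,pw,pw^2,\ldots$ is eventually constant whenever the word $w$ fixes $p\pi$;
\item \emph{cancellative} if every word acts injectively on every fibre $q\pi\inv$.
\end{itemize}

\begin{Rmk}\label{lift}
If $\pi\colon P\to Q$ is aperiodic and $w$ is aperiodic on $Q$, then $w$ is aperiodic on $P$. Indeed, for each $p\in P$ there is a $k$ such that $w$ fixes $(pw^k)\pi$.
\end{Rmk}

\begin{Def}[Tower]
A \emph{tower of height $n$}, with \emph{top} $Q_n$, is a chain of morphisms of automata
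\begin{equation}\label{tower}
Q_n\xrightarrow{\beta_n}P_n\xrightarrow{\gamma_n}Q_{n-1}\longrightarrow\cdots\longrightarrow Q_1\xrightarrow{\beta_1}P_1\xrightarrow{\gamma_1}Q_0
\end{equation}
in which the $\beta_i$ are aperiodic, the $\gamma_i$ are cancellative and all words are aperiodic on $Q_0$.
\end{Def}

\begin{Lemma}\label{towerexists}
If $M$ has complexity at most $n$, then there are a tower \eqref{tower} and a surjective morphism of automata $\alpha\colon Q_n\to M$.
\end{Lemma}
\begin{proof}
Take a decomposition \eqref{complexity} of $M$ and put $Q_0=A_0$, $P_i=G_i\wr Q_{i-1}$ and $Q_i=A_i\wr P_i$. Let $\alpha$ be a homomorphism from a subsemigroup $Z$ of $Q_n$ onto $M$. Choose a preimage in $Z$ of each letter, and let the letter act on each $Q_i$ and $P_i$ as right multiplication by the projection of this preimage. Then $\alpha$ and the projections are morphisms of automata, and all words are aperiodic on $Q_0$.

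Each projection has the form $K\rtimes V\to V$, where $K$ is a direct power of some $G_i$ or $A_i$. A non-empty word acts on $K\rtimes V$ as right multiplication by some $(b,v)$, that is, by
\[(a,u)\longmapsto(a\cdot{}^ub,\,uv).\]
If $K$ is a group, this is injective for fixed $u$. If $K$ is aperiodic and $uv=u$, the iterates $(a\cdot({}^ub)^k,u)$ are eventually constant. Replacing $Q_n$ by $Z$ gives the required tower.
\end{proof}

\section{The Flow of a Decomposition}\label{s:present}
The next proposition takes the place of the Presentation Lemma.

\begin{Prop}\label{flowexists}
Let $\alpha\colon Z\to M$, $\beta\colon Z\to P$ and $\gamma\colon P\to Q$ be morphisms of automata, with $\alpha$ surjective, $\beta$ aperiodic and $\gamma$ cancellative. Then there is a complete flow $F$ on $Q$ such that no $qF$ relates two distinct $\mathscr H$-equivalent elements.
\end{Prop}
\begin{proof}
Let $C$ be minimal among the sets $zX^*\cap R\alpha\inv$ with $z\in R\alpha\inv$. By minimality,
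\begin{equation}\label{connected}
zX^*\cap R\alpha\inv=C\qquad\text{for all }z\in C.
\end{equation}
Since $R$ is an $\mathscr R$-class, $C\alpha=R$. For $r\in R$ and $q\in Q$, consider the following subset of the fibre $q\gamma\inv$:
\[C(r,q)=\{z\beta\mid z\in C,\ z\alpha=r,\ z\beta\gamma=q\}.\]
Define $qF\in L$ by
\[(r,s)\in qF\iff C(r,q)=C(s,q)\neq\emptyset.\]
Each point is contained in some $qF$, because $C\alpha=R$.

If $r,rw\in R$, then the word $w$ maps $C(r,q)$ into $C(rw,qw)$ by \eqref{connected}, and it does so injectively because $\gamma$ is cancellative. Suppose also that $C(r,q)$ is non-empty, as witnessed by $z\in C$. Then $zw\in C$, so \eqref{connected} provides a word $v$ with $zwv=z$. Hence $rwv=r$ and $qwv=q$, and $v$ maps $C(rw,qw)$ injectively back into $C(r,q)$. Counting gives
\[C(rw,qw)=C(r,q)w.\]
Now let $x\in X$ and $r,s\in\supp qF$, with $rx,sx\in R$. The sets $C(rx,qx)=C(r,q)x$ and $C(sx,qx)=C(s,q)x$ are non-empty. As $x$ is injective on $q\gamma\inv$, they are equal exactly when $C(r,q)=C(s,q)$. Thus $F$ is a flow.

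Finally, suppose that $(r,s)\in qF$ and $r\GH s$. There are $z,z'\in C$ with $z\alpha=r$, $z'\alpha=s$ and $z\beta=z'\beta$. By \eqref{connected}, $z'=zw$ for some word $w$, so that $s=rw$ and $w$ fixes $z\beta$. Since $\beta$ is aperiodic, $zw^k=zw^{k+1}$ for some $k$, whence $rw^k=rw^{k+1}$. Choose $m\in M$ with $r=ms=mrw$. Then $r=m^krw^k$, and so
\[s=rw=m^krw^{k+1}=m^krw^k=r.\qedhere\]
\end{proof}

\section{The Flow Monoid}\label{s:monoid}
\subsection{Loopable elements}
A \emph{relational morphism} of monoids $\p\colon S\to N$ assigns to each $s\in S$ a non-empty set $s\p\subseteq N$, in such a way that $1\in1\p$ and $(s\p)(t\p)\subseteq(st)\p$. Relational morphisms are closed under composition. Given submonoids $S'\leq S$ and $N'\leq N$, we say that $\p$ \emph{restricts to} $S'\to N'$ if $s\p\cap N'\neq\emptyset$ for all $s\in S'$. In that case $s\mapsto s\p\cap N'$ is a relational morphism $S'\to N'$. We write $\pv{ER}$ for the class of finite monoids in which the submonoid generated by the idempotents is $\mathscr R$-trivial.

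\begin{Def}[Types I and II]
A submonoid $T\leq S$ is of \emph{Type I} in $S$ if every relational morphism from $S$ to a finite aperiodic monoid $N$ restricts to $T\to N'$ for some $N'\leq N$ in $\pv{ER}$. The \emph{Type II} submonoid $\KG T$ consists of those $t\in T$ such that $1\in t\p$ for every relational morphism $\p$ from $T$ to a finite group.
\end{Def}

\begin{Def}[$n$-loopable element]\label{loopable}
An element $s$ is \emph{$n$-loopable} in $S$ if there are submonoids $S=S_0\geq S_1\geq\cdots\geq S_n$ with $s\in S_n$, where $S_i=\KG{T_i}$ for some $T_i$ of Type I in $S_{i-1}$ ($1\leq i\leq n$).
\end{Def}

Each step in such a chain disposes of one cancellative morphism in a tower.

\begin{Lemma}\label{onestep}
Let $\gamma\colon P\to Q$ be cancellative, and let $W\leq X^*$ be a submonoid whose words are aperiodic on $Q$. Let $\p\colon S\to W$ be a relational morphism and let $T$ be of Type I in $S$. Then $\p$ restricts to $\KG T\to W'$ for a submonoid $W'\leq W$ whose words are aperiodic on $P$.
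\end{Lemma}
\begin{proof}
The transformations of $Q$ induced by $W$ form an aperiodic monoid $N$. Apply the definition of Type I to the composite $S\to W\to N$, and let $U\leq W$ be the preimage of the resulting submonoid $N'\in\pv{ER}$. Then $\p$ restricts to $T\to U$. For $u\in U$, put
\[D_u=\{p\in P\mid p\in puU\}.\]

We claim that $u$ is injective on $D_u$. Let $p,p'\in D_u$ with $pu=p'u$. Then some word of $uU$ sends both $p$ and $p'$ to $p$, and another sends both to $p'$. Let $e,e'\in N'$ be the idempotent powers of the transformations that these words induce on $Q$. On $\{p\gamma,p'\gamma\}$ they are constant, with values $p\gamma$ and $p'\gamma$ respectively. The elements $(ee')^\omega e$ and $(ee')^\omega$ are $\mathscr R$-equivalent in the submonoid generated by $e$ and $e'$, so they are equal. Applying them to $p\gamma$ gives $p\gamma=p'\gamma$. Since $\gamma$ is cancellative, $p=p'$, as claimed.

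The set $u\psi$ of permutations of $P$ that agree with $u$ on $D_u$ is therefore non-empty. If $p\in D_{uv}$, say $p=puvy$ with $y\in U$, then $p\in D_u$, and $pu=(pu)v(yu)$ shows that $pu\in D_v$. Hence $(u\psi)(v\psi)\subseteq(uv)\psi$, and $\psi\colon U\to\Sym(P)$ is a relational morphism. Put $W'=\{u\in U\mid 1\in u\psi\}$, a submonoid of $U$. The definition of Type II, applied to $T\to U\to\Sym(P)$, shows that $\p$ restricts to $\KG T\to W'$.

Let $w\in W'$ and $p\in P$. For large $k$, the state $pw^k$ lies on a cycle of $w$ and so belongs to $D_w$. But $w$ fixes $D_w$ pointwise. Thus $w$ is aperiodic on $P$.
\end{proof}

\begin{Prop}\label{loopword}
Let $Q_n$ be the top of a tower of height $n$ and let $\p\colon S\to X^*$ be a relational morphism. If $s$ is $n$-loopable in $S$, then $s\p$ contains a word that is aperiodic on $Q_n$.
\end{Prop}
\begin{proof}
Use the notation of \eqref{tower} and Definition~\ref{loopable}. We show by induction on $i$ that $\p$ restricts to $S_i\to W_i$ for a submonoid $W_i\leq X^*$ whose words are aperiodic on $Q_i$. Take $W_0=X^*$. Given $W_{i-1}$, Lemma~\ref{onestep} applied to $\gamma_i$ yields a restriction $S_i\to W_i$ in which the words of $W_i$ are aperiodic on $P_i$. They are aperiodic on $Q_i$ by Remark~\ref{lift}. The case $i=n$ proves the proposition.
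\end{proof}

\subsection{Words as values}
\begin{Def}[$n$-flow monoid]\label{flowmonoid}
For $n\geq0$, let $\Mn$ be the least submonoid $S$ of $B(L)$ such that:
\begin{enumerate}
\item $\ov x\in S$ for all $x\in X$;
\item $\overleftarrow f\in S$ for all $f\in S$;
\item $f^{\omst}\in S$ whenever $f$ is $n$-loopable in $S$.
\end{enumerate}
\end{Def}

An element that is $n$-loopable in a monoid remains so in any larger monoid, since relational morphisms can be restricted to submonoids. Conditions (1)--(3) therefore pass to intersections, and $\Mn$ exists.

\begin{Lemma}[Values lemma]\label{values}
Let $F$ be a flow on the top $Q$ of a tower of height $n$. For each $f\in\Mn$ there is a word $w$ such that
\begin{equation}\label{value}
(qF,(qw)F)\in f\qquad\text{for all }q\in Q.
\end{equation}
\end{Lemma}
\begin{proof}
Call $w$ a \emph{value} of $f\in B(L)$ if \eqref{value} holds. The empty word is a value of the identity, and if $u,v$ are values of $f,g$, then $uv$ is a value of $fg$. So the relations that have a value form a submonoid $S$ of $B(L)$, and sending each to its set of values is a relational morphism $S\to X^*$. It suffices to check that $S$ satisfies (1)--(3).

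The letter $x$ is a value of $\ov x$, since $F$ is a flow. If $f\in S$, then every $qF$ lies in $\dom f$, so the empty word is a value of $\overleftarrow f$. If $f$ is $n$-loopable in $S$, then by Proposition~\ref{loopword} it has a value $w$ that is aperiodic on $Q$. Choose $k$ with $f^k=f^\omega$ and $qw^k=qw^{k+1}$ for all $q\in Q$. Then
\[(qF,(qw^k)F)\in f^\omega\qquad\text{and}\qquad((qw^k)F,(qw^k)F)\in f\]
for all $q$, so $w^k$ is a value of $f^{\omst}$.
\end{proof}

\section{The Lower Bound}\label{s:bound}
\subsection{States}
\begin{Def}[Reachable set-partitions]\label{reachable}
Let $\Sigma_n$ be the least order ideal of $L$ that contains the points and is closed under $\ell\mapsto\ell\overrightarrow f$ for all $f\in\Mn$.
\end{Def}

The theorem of~\cite{HRS} is stated for a set $\States$, whose definition we recall for comparison. The \emph{vacuum} $\Fc\in\Mn$ is the product of all $\overleftarrow f$ with $f\in\Mn$. It is the identity relation on $\bigcap_{f\in\Mn}\dom f$, and $\overrightarrow{\Fc}$ is the associated closure operator on $L$. \emph{Formulae} are built from the empty word and the letters by concatenation and by applying $\omst$ to formulae that are not proper powers. They are interpreted in $\Mn$ by reading the empty word as $\Fc$ and a letter $x$ as $\Fc\ov x\Fc$; the interpretation is defined when $\omst$ is applied only to $n$-loopable elements. Then $\States$ is the least subset of $L$ that contains the points and, together with $\ell$, contains
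\begin{itemize}
\item $\ell\overrightarrow f$ for each interpretation $f$ of a formula;
\item $\ell'\overrightarrow{\Fc}$ for each set-partition $\ell'\subseteq\ell$.
\end{itemize}
All the relations used here belong to $\Mn$, so
\begin{equation}\label{contain}
\States\subseteq\Sigma_n.
\end{equation}

\subsection{The lower bound theorem}
In view of \eqref{contain}, the following result contains~\cite[Theorem 5.18]{HRS}. There $M$ is group mapping, $R$ is its distinguished $\mathscr R$-class and $[r,s]$ is assumed to lie in $\States$.

\begin{Thm}[Lower Bound Theorem]\label{main}
Let $M$ be a finite $X$-generated monoid, $R$ an $\mathscr R$-class of $M$ and $n\geq0$. If $[r,s]\in\Sigma_n$ for two distinct $\mathscr H$-equivalent elements $r,s\in R$, then the complexity of $M$ is at least $n+2$.
\end{Thm}
\begin{proof}
Suppose that $M$ has complexity at most $n+1$. Lemma~\ref{towerexists} gives a tower of height $n+1$ whose top maps onto $M$. Apply Proposition~\ref{flowexists} to $Q_{n+1}\to P_{n+1}\to Q_n$. We obtain a complete flow $F$ on $Q_n$ such that $[r,s]$ lies outside the order ideal
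\[\mathscr I=\{\ell\in L\mid\ell\subseteq qF\text{ for some }q\in Q_n\}.\]
By completeness, $\mathscr I$ contains the points. Let $\ell\subseteq qF$ and $f\in\Mn$. As $Q_n$ is the top of a tower of height $n$, Lemma~\ref{values} gives a word $w$ with $(qF,(qw)F)\in f$. Then $\ell\overrightarrow f\subseteq(qw)F$ by the definition of forward-flow, so $\ell\overrightarrow f\in\mathscr I$. Hence $\Sigma_n\subseteq\mathscr I$, contradicting $[r,s]\in\Sigma_n$.
\end{proof}

\subsection{Effectiveness}
The proof of the theorem is now complete. To see that its hypothesis can be tested, we need two published results. For $a$ in a monoid $N$, put $\Stab(a)=\{b\in N\mid ab=a\}$. Given $s\in S$ and $T\leq S$, the pair $(\{s\},T)$ is \emph{$\pv A$-stable} if every relational morphism $\p$ from $S$ to a finite aperiodic monoid restricts to $T\to\Stab(a)$ for some $a\in s\p$.

\begin{Thm}[Ash~\cite{Ash}]
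The submonoid $\KG T$ of a finite monoid $T$ is computable.
\end{Thm}

\begin{Thm}[Henckell~\cite{Henckell}; see also~\cite{stable}]
It is decidable whether a given pair is $\pv A$-stable in a given finite monoid.
\end{Thm}

The link with Type I is proved in~\cite[Section 4.1]{HRS} using free pro-aperiodic monoids. Here is a finite version of the argument. It uses an expansion of Birget--Rhodes type~\cite{BR} and Henckell's idea that an expansion turns stabilizers into $\mathscr L$-chains~\cite{Henckell,stable}.

\begin{Prop}
A submonoid $T\leq S$ is of Type I if and only if $(\{s\},T)$ is $\pv A$-stable for some $s\in S$.
\end{Prop}
\begin{proof}
Let $T$ be of Type I, and suppose that for each $s\in S$ some $\p_s\colon S\to N_s$ witnesses that $(\{s\},T)$ is not $\pv A$-stable. Put $t\p=\prod_s t\p_s$, and let $N=S\p\leq\prod_sN_s$. Then $\p$ restricts to $T\to N'$ for some aperiodic $N'\leq N$ in $\pv{ER}$. Take $a$ in the minimal ideal of $N'$. For $b\in N'$, the elements $a$ and $ab$ are $\mathscr R$-equivalent idempotents, hence equal. So $N'\leq\Stab(a)$. Choose $s$ with $a\in s\p$. The $s$-coordinate of $a$ contradicts the choice of $\p_s$.

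Conversely, let $(\{s\},T)$ be $\pv A$-stable and let $\p\colon S\to N$ be a relational morphism with $N$ aperiodic. Let $\widetilde N$ consist of the pairs $(Y,a)$, where $Y\subseteq N$ is a chain for the preorder $\leq_{\mathscr L}$, $1\in Y$ and $a$ is a least element of $Y$. It is a monoid under
\[(Y,a)(Y',b)=(Yb\cup Y',ab),\]
and it is aperiodic because $(Y,a)^k=(\bigcup_{0\leq i<k}Ya^i,a^k)$. The second projection $\eta\colon\widetilde N\to N$ is onto, so $\p\eta\inv$ is a relational morphism, and it restricts to $T\to\Stab(Y,a)$ for some $(Y,a)$. Hence $\p$ restricts to $T\to N'$, where $N'=\Stab(Y,a)\eta$. If $(Y',b)$ stabilizes $(Y,a)$, then $b\in Y'\subseteq Y$. Thus any two $\mathscr R$-equivalent elements of $N'$ are $\leq_{\mathscr L}$-comparable in $N$. They are then $\mathscr H$-equivalent in $N$ by finiteness, and equal by aperiodicity. So $N'$ is $\mathscr R$-trivial and belongs to $\pv{ER}$.
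\end{proof}

The $n$-loopable elements of a finite monoid can therefore be listed. We compute $\Mn$ by starting from the free flows and the identity, and closing under products and conditions (2) and (3) of Definition~\ref{flowmonoid} inside the finite monoid $B(L)$. The sets $\Sigma_n$ and $\States$ are then obtained by closure inside the finite lattice $L$.

\section{Example: Transformations of Three Points}
We apply Theorem~\ref{main} to a monoid that is not group mapping, the monoid $M$ of all maps on $\{1,2,3\}$. Take $X=M$ and let $R$ consist of the six maps with kernel classes $\{1\}$ and $\{2,3\}$. Write $ij$ for the map with values $i$ and $j$ on these classes. Right multiplication acts on each digit, and $12\GH21$. Every element is $0$-loopable, so for the permutations $c=(1\,2\,3)$ and $t=(1\,2)$ we have
\[f=\ov c^{\,\omst}\;\ov t^{\,\omst}\,\mathcal F_0\in\mathsf M_0(L).\]

If $x$ is a permutation and $(\ell_1,\ell_2)\in\ov x^{\,\omst}$, then $\supp\ell_2$ is $x$-invariant and contains the image of $\supp\ell_1$ under a power of $x$. It therefore contains the $x$-orbit of each element of $\supp\ell_1$. Now let $(\ell,\ell')\in f$ with $[12]\subseteq\ell$. The $c$-orbit of $12$ is $\{12,23,31\}$, and the $t$-orbits of these elements cover $R$. Hence $\supp\ell'=R$.

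The factor $\mathcal F_0$ places $\ell'$ in the domain of every $\ov x$. So $\ell'$ relates $r$ and $s$ whenever $rx=sx\in R$ for some $x$, and such an $x$ exists if $r$ and $s$ agree in one position. The sequence $12,13,23,21$ now shows that $[12,21]\subseteq\ell'$. Consequently $[12,21]\subseteq[12]\overrightarrow f$, and $[12,21]\in\Sigma_0$. We recover the classical fact that $M$ has complexity at least $2$.

\end{document}
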